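\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Separating effect from significance with a single count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $(\ep,\alpha)$-outlier theorem of Chikina, Frieze, Mattingly and Pegden for reversible Markov chains, with the original constants. We count the times at which a stationary trajectory is an outlier both forwards and backwards, by looking at the one with the largest label. No auxiliary significance test and no comparison between rank probabilities is needed. The same count also gives a bound for products of $d$ chains in which $\ep$ appears under a $2d$th root, in place of a $2^d$th root.
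\end{abstract}

\maketitle

\section{Motivation}

Suppose that random changes to a political districting nearly always make it less partisan. One would like to conclude that very few districtings are so fragile, even when the Markov chain making the changes is far from mixed. The main theorem of Chikina, Frieze, Mattingly and Pegden \cite{CFMP} justifies this conclusion, and it reports how unusual the districting is separately from how confident we may be of that. Tests of this kind are surveyed in \cite{Howes}, and the power of this one is studied empirically in \cite{CGLV}.

Since such tests are offered as evidence in court, it is useful for their proofs to be as easy to check as possible. This note reduces the heart of the proof to one paragraph. The main theorem is proved in Section \ref{s.main}. The two sections after it reuse that paragraph in other settings, and the main theorem does not depend on them.

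\section{Introduction}

Let $\cM$ be a Markov chain on a state space $\Sigma$, reversible with respect to a stationary distribution $\pi$, and give each state $\sigma$ a real label $\omega(\sigma)$. Fix an integer $k\geq 0$ and reals $\ep,\alpha>0$. The first state of a list $(x_0,\dots,x_n)$ is an \emph{$\ep$-outlier} on the list if
\[
\#\{i\in\{0,\dots,n\}: \omega(x_i)\leq \omega(x_0)\}\leq \ep(n+1).
\]
Write $p(\sigma)$ for the probability that $\sigma$ is an $\ep$-outlier on a $k$-step trajectory started from $\sigma$; this is $p^k_{0,\ep}(\sigma)$ in the notation of \cite{CFMP}. We write $\E_\pi$ for an average over $\sigma\sim\pi$.

Significance tests which need no mixing go back to Besag and Clifford \cite{BC}, whose serial test puts the given state at a uniformly random position of a trajectory. Chikina, Frieze and Pegden \cite{CFP} showed that it can be put at the start instead, by proving that $\E_\pi p\leq\sqrt{2\ep}$. In both cases the null hypothesis is that the given state was drawn from $\pi$. The test of \cite{CFMP} concerns a deterministic property of the state.

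\begin{definition}\label{d.outlier}
A state $\sigma_0$ is an \emph{$(\ep,\alpha)$-outlier} if
\[
\pi\{\sigma: p(\sigma)\geq p(\sigma_0)\}<\alpha.
\]
\end{definition}

That is, $p(\sigma_0)$ lies in the top $\alpha$ fraction of the values of $p$. We have settled ties so that as few states as possible qualify, which gives the strongest reading of the following theorem.

\begin{theorem}[Chikina, Frieze, Mattingly and Pegden]\label{t.main}
Suppose that $\sigma_0$ is not an $(\ep,\alpha)$-outlier. Run $m\geq1$ independent $k$-step trajectories from $\sigma_0$, and let $\rho$ count those on which $\sigma_0$ is an $\ep$-outlier. Then for all $r\geq 0$,
\begin{equation}\label{e.main}
\Pr\left(\rho\geq m\sqrt{\tfrac{2\ep}{\alpha}}+r\right)\leq
\exp\left(-\min\left(\frac{r^2\sqrt{\alpha/(2\ep)}}{3m},\ \frac r3\right)\right).
\end{equation}
\end{theorem}

As in \cite{CFMP}, the theorem follows by the inequalities of Markov and Chernoff from a second moment bound, and this bound is where the work lies.

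\begin{theorem}\label{t.moment}
We have $\E_\pi (p^2)\leq 2\ep$.
\end{theorem}

We know of two earlier proofs of Theorem \ref{t.moment}. In \cite{CFMP} it is deduced from a separate significance test for a pair of trajectories. It can also be read off from the proof in \cite{CFP}, by omitting the application of the Cauchy--Schwarz inequality. So the inequality is not new, and neither is the idea, used in both papers, of viewing past and future as two independent runs of the test. Our contribution is a more direct route from that idea to the inequality. We compare the three arguments in Section \ref{s.back}.

In Section \ref{s.variants} we recover the two-trajectory test and the geometric-length theorem of \cite{CFMP} in a few lines each. In Section \ref{s.product} we give a partial answer to the question on product spaces with which that paper ends.

\section{Proof background}\label{s.back}

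As in \cite{CFMP}, the chain is given by transition probabilities $P(x,y)$ on a discrete state space. Reversibility means that $\pi(x)P(x,y)=\pi(y)P(y,x)$ for all $x,y$, and a trajectory is \emph{stationary} if its first state is drawn from $\pi$. We use just one standard fact about such trajectories.

\begin{observation}\label{o.split}
In a stationary trajectory, each $X_j$ has distribution $\pi$. Given $X_j=\sigma$, the sequences $(X_j,X_{j+1},\dots)$ and $(X_j,X_{j-1},\dots)$ are independent trajectories of $\cM$ from $\sigma$.
\end{observation}

\begin{proof}
Number the times $0,\dots,n$. Applying reversibility $j$ times gives
\[
\pi(x_0)\prod_{i=1}^{n}P(x_{i-1},x_i)
=\pi(x_j)\prod_{i=1}^{j}P(x_i,x_{i-1})\prod_{i=j+1}^{n}P(x_{i-1},x_i).\qedhere
\]
\end{proof}

On a general state space the observation is the Markov property together with invariance under time reversal, and our proofs apply unchanged.

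Before going on, we recall what else the earlier proofs use; none of it is needed below. Both work with the probabilities $\rho^n_{j,\ell}$ that, in a stationary $n$-step trajectory, at most $\ell$ other entries have label at most $\omega(X_j)$. Both rely on the bound $\sum_j\rho^k_{j,\ell}\leq \ell+1$, which also underlies the serial test of \cite{BC}. They must then connect these probabilities to $p^2$.
\begin{itemize}
\item In \cite{CFMP}, a shifting argument gives $\rho^{2k}_{k,\ell}\leq\rho^k_{j,\ell}$, and averaging over $j$ gives the two-trajectory test. A second comparison bounds $p(\sigma)^2$ by the conditional probability that this test flags $\sigma$.
\item In \cite{CFP}, one conditions on the distinguished state being $\sigma$, and uses splitting, reflection and monotonicity in the length to obtain
\[
\rho^k_{j,2\ell}(\sigma)\geq\rho^j_{j,\ell}(\sigma)\,\rho^{k-j}_{0,\ell}(\sigma)
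=\rho^j_{0,\ell}(\sigma)\,\rho^{k-j}_{0,\ell}(\sigma)\geq\rho^k_{0,\ell}(\sigma)^2.
\]
This is then averaged over $\sigma$ and summed over $j$.
\end{itemize}
We instead count occurrences of an event whose probability is \emph{exactly} $\E_\pi(p^2)$, so there are no probabilities to compare. The count is made by picking the occurrence with the largest label. This is the usual way to see that at most $t$ entries of a list have rank at most $t$. The point is that it still works when each entry is ranked in its own lists, provided that those lists cover the other entries being counted.

\section{Global significance from the highest dip}\label{s.main}

\begin{proof}[Proof of Theorem \ref{t.moment}]
Let $X_{-k},\dots,X_{2k}$ be a stationary trajectory. Call a time $j\in\{0,\dots,k\}$ a \emph{dip} if $X_j$ is an $\ep$-outlier on both of the lists
\[
(X_j,X_{j+1},\dots,X_{j+k})\qquad\text{and}\qquad(X_j,X_{j-1},\dots,X_{j-k}).
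\]
By Observation \ref{o.split}, the expected number of dips is $(k+1)\E_\pi(p^2)$. If there are any dips, let $j$ be one with the largest label. Its two lists cover the times $0,\dots,k$, so every dip appears in one of them as an entry with label at most $\omega(X_j)$. Each list has at most $\ep(k+1)$ such entries. Hence there are never more than $2\ep(k+1)$ dips, and $\E_\pi(p^2)\leq2\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The states with $p(\sigma)\geq p(\sigma_0)$ have total mass at least $\alpha$, so
\begin{equation}\label{e.markov}
\alpha\, p(\sigma_0)^2\leq \E_\pi(p^2)\leq 2\ep.
\end{equation}
Thus $\rho$, which is binomial with parameters $m$ and $p(\sigma_0)$, has mean at most $\mu=m\sqrt{2\ep/\alpha}$, and \eqref{e.main} is Chernoff's bound.

For completeness, here is the standard calculation. Let $\lambda=\frac23\min(r/\mu,1)$. We have $\E e^{\lambda\rho}\leq e^{\mu(e^\lambda-1)}$, and $e^\lambda-1-\lambda\leq(e-2)\lambda^2\leq\frac34\lambda^2$ since $0\leq\lambda\leq1$. Therefore
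\[
\Pr(\rho\geq\mu+r)\leq e^{\mu(e^\lambda-1-\lambda)-\lambda r}
\leq e^{\frac34\mu\lambda^2-\lambda r}\leq e^{-\lambda r/2}=e^{-\min(r^2/\mu,\,r)/3}.\qedhere
\]
\end{proof}

\begin{remark}
The exact binomial versions in \cite{CFMP} follow too. If $2\ep\leq\alpha$, then by \eqref{e.markov}, $\rho$ is stochastically dominated by a binomial variable with parameters $m$ and $\sqrt{2\ep/\alpha}$. For example, $\Pr(\rho=m)\leq(2\ep/\alpha)^{m/2}$.
\end{remark}

\section{Two related tests}\label{s.variants}

Other results of \cite{CFMP} are obtained by changing the lists in the definition of a dip.

\begin{theorem}[\cite{CFMP}]
Run two independent $k$-step trajectories $Y$ and $Z$ from $\sigma_0\sim\pi$. With probability less than $2\ep$, the state $\sigma_0$ is an $\ep$-outlier on $(\sigma_0,Y_1,\dots,Y_k,Z_1,\dots,Z_k)$.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{t.moment}, merge the two lists of each time $j$ into one list of $2k+1$ entries beginning with $X_j$. By Observation \ref{o.split}, each of the $k+1$ times is now a dip with exactly the probability in question. The highest dip shows that there are at most $\ep(2k+1)<2\ep(k+1)$ dips.
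\end{proof}

\begin{theorem}[\cite{CFMP}]
Let $0<\theta<1$. Suppose that each trajectory, both in the test and in the definition of $p$, has an independent random length, equal to $t\geq0$ with probability $\theta(1-\theta)^t$. Then Theorem \ref{t.main} holds with $\ep$ in place of $2\ep$ in \eqref{e.main}.
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{t.main}, it is enough to show that $\E_\pi(p^2)\leq\ep$, and we may assume $\ep\leq1$. In a stationary trajectory $X_0,\dots,X_n$, call $j$ a dip if $X_j$ is an $\ep$-outlier on both $(X_j,\dots,X_0)$ and $(X_j,\dots,X_n)$. These lists share the time $j$, so the highest dip $j$ shows that there are at most $\ep(j+1)+\ep(n-j+1)-1\leq\ep(n+1)$ dips. If $p_t$ is the outlier probability for the fixed length $t$, the expected number of dips is $\sum_{j=0}^n\E_\pi(p_jp_{n-j})$. Hence
\[
\E_\pi(p^2)=\sum_{n\geq0}\theta^2(1-\theta)^n\sum_{j=0}^n\E_\pi(p_jp_{n-j})
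\leq\ep\sum_{n\geq0}(n+1)\theta^2(1-\theta)^n=\ep.\qedhere
\]
\end{proof}

\section{Products of chains}\label{s.product}

Now take $d$ reversible chains with stationary distributions $\pi_1,\dots,\pi_d$. Let $\pi=\pi_1\times\dots\times\pi_d$, and let $\omega$ be any labeling of the product of the state spaces. A \emph{run} from $\sigma=(\sigma^1,\dots,\sigma^d)$ consists of independent $k$-step trajectories $X^1,\dots,X^d$, one from each coordinate of $\sigma$. It yields the list of $(k+1)^d$ states
\[
X_{\mathbf i}=(X^1_{i_1},\dots,X^d_{i_d}),\qquad \mathbf i\in B=\{0,\dots,k\}^d.
\]
Let $p(\sigma)$ be the probability that $\sigma=X_{\mathbf 0}$ is an $\ep$-outlier on this list, and define $(\ep,\alpha)$-outliers by Definition \ref{d.outlier}.

The authors of \cite{CFMP} note that their argument gives only a $2^d$th root in this setting, and ask whether such a rapid loss in $d$ can be avoided. The loss arises because a box centered at a point has $2^d$ orthants. Our count can make do with two opposite orthants, if we look for dips only near the diagonal.

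\begin{theorem}\label{t.product}
In the product setting, $\E_\pi(p^2)\leq 8\ep^{1/d}$. Consequently, Theorem \ref{t.main} holds for $m$ independent runs, with $8\ep^{1/d}$ in place of $2\ep$ in \eqref{e.main}.
\end{theorem}

\begin{proof}
Put $\delta=\ep^{1/d}$. If $\delta(k+1)<1$ then $p=0$, and if $\delta>1$ the bound is trivial. Otherwise let $s=\lceil\delta(k+1)\rceil\leq2\delta(k+1)$ and $n=\lfloor(k+1)/s\rfloor\geq1$, so that $n+1>1/(2\delta)$. Choose disjoint intervals $I_1<\dots<I_n$ in $\{0,\dots,k\}$, each of $s$ integers, and let $W$ be the union of the cubes $I_1^d,\dots,I_n^d$.

Take independent stationary trajectories of the $d$ chains, indexed by $-k,\dots,2k$. Call $\mathbf j\in W$ a dip if $X_{\mathbf j}$ is an $\ep$-outlier on both $(X_{\mathbf j+\mathbf i})_{\mathbf i\in B}$ and $(X_{\mathbf j-\mathbf i})_{\mathbf i\in B}$. By Observation \ref{o.split} in each coordinate, the expected number of dips is $ns^d\,\E_\pi(p^2)$. If $\mathbf j$ is a dip with the largest label, then $\mathbf j+B$ covers all the cubes after its own, and $\mathbf j-B$ covers all those before. So there are at most $s^d+2\ep(k+1)^d\leq3s^d$ dips, and $n\E_\pi(p^2)\leq3$. Adding $\E_\pi(p^2)\leq1$ gives $\E_\pi(p^2)\leq4/(n+1)<8\delta$. The tail bound follows as in Section \ref{s.main}.
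\end{proof}

A state which is not an $(\ep,\alpha)$-outlier therefore has $p(\sigma_0)\leq\sqrt{8/\alpha}\;\ep^{1/(2d)}$, and the exponent $1/(2d)$ exceeds $2^{-d}$ for all $d\geq3$. This answers the question of \cite{CFMP} only in part, since the bound is informative only when $\alpha>8\ep^{1/d}$. We do not know whether $\alpha$ can be kept linear in $\ep$ without a root of exponential order.

\begin{thebibliography}{9}

\bibitem{BC}
J.~Besag and P.~Clifford, Generalized Monte Carlo significance tests, \emph{Biometrika} \textbf{76} (1989), 633--642.

\bibitem{CFMP}
M.~Chikina, A.~Frieze, J.~Mattingly and W.~Pegden, Separating effect from significance in Markov chain tests, \emph{Statistics and Public Policy} \textbf{7} (2020), 101--114. arXiv:1904.04052.

\bibitem{CFP}
M.~Chikina, A.~Frieze and W.~Pegden, Assessing significance in a Markov chain without mixing, \emph{Proc. Natl. Acad. Sci. USA} \textbf{114} (2017), 2860--2864. arXiv:1608.02014.

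\bibitem{CGLV}
R.~A.~Clark, S.~Glenn, H.~Lee and S.~Villar, Empirical power analysis of a statistical test to quantify gerrymandering, arXiv:2501.05761 (2025).

\bibitem{Howes}
M.~Howes, Markov chain Monte Carlo significance tests, arXiv:2310.04924 (2023).

\end{thebibliography}

\end{document}
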